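\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Two-dimensional Dirac operators with arbitrary Lorentz scalar interactions: a~Wegner estimate at the Dirac point}
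\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-dimensional Dirac operator whose mass is an arbitrary real function, and prove that its local density of states in $[-E,E]$ is $O(E)$, with a constant depending only on the local size of the mass. The estimate is deterministic and of optimal order. For Dirac fermions with random mass it excludes, at every disorder strength, the divergent density of states of a thermal metal. It follows from a pointwise bound for the Green function which is uniform down to zero energy. As applications we obtain shape-independent eigenvalue bounds for $\delta$-interactions on closed curves, and Keller-type bounds for Lorentz scalar potentials in $L^p$ for all $p>1$, that is, also below the scaling-critical exponent $p=2$. The proof uses the fact that the current of a Majorana spinor is a square, so that its flow lines cannot cross a transversal twice.
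\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and state of the art}

A Lorentz scalar interaction changes the mass of a relativistic particle from point to point. In the plane this leads to the operator
\begin{equation}\label{HM}
H_M=-\rmi(\sigma_1\partial_1+\sigma_2\partial_2)+M(x)\sigma_3\quad\text{in }L^2(\RR^2;\CC^2)
\end{equation}
with a real function $M$. It describes graphene with a varying gap and the quasiparticles of a chiral $p$-wave superconductor. The spectrum is symmetric about the Dirac point $0$, and curves on which $M$ changes sign carry states of low energy. We ask how many such states there can be when nothing is assumed about the geometry of $M$.

The question arises in the theory of singular interactions. Behrndt, Holzmann, Ourmi\`eres-Bonafos and Pankrashkin \cite{BHOP} constructed the operators with electrostatic and Lorentz scalar $\delta$-interactions on a smooth loop, and showed that the discrete spectrum is finite for non-critical couplings. Their compactness argument gives no bound which is uniform in the loop. For $M=m-V$ with $m>0$ and $V\in L^p$, $p>2$, Gontier and Van Den Bosch \cite{GV} recently proved that $0$ is never an eigenvalue. They studied the Keller problem of bringing an eigenvalue as close to $0$ as possible at fixed $\|V\|_p$. There, as in the electrostatic problem \cite{DGPV}, the exponent $p$ is not allowed to be smaller than the dimension.

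For random $M$ the question is a long-standing one in the physics of disordered systems \cite{LFSG,BSZ}. On the line, a random mass can produce Dyson's singularity, with about $|\log E|^{-2}$ states per unit length in $[-E,E]$; see \cite{CDM}. In the plane, the symmetry class of \eqref{HM}, called class D, contains thermal metals, for which this number is of order $E|\log E|$ per unit area \cite{SF,BSZ}. It also contains Griffiths phases in which the density of states diverges like a power \cite{MENMD}. Whether such behavior can be produced by a random mass alone has been debated. Read and Ludwig \cite{RL} argued that there is no metal for the related random-bond Ising model. Numerically, a metal was found for a lattice version of \eqref{HM} in \cite{MTB}, but not for a smooth mass in \cite{BMTAB}.

The usual rigorous methods do not decide the matter. Wegner estimates obtained by spectral averaging, see \cite{BCZ} for Dirac operators, use randomness of a definite sign, while $\sigma_3$ is indefinite. Deterministic methods such as that of Bourgain and Klein \cite{BK} for Schr\"odinger operators yield logarithmic moduli of continuity. We prove a linear bound at the Dirac point which holds for every mass function.

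\subsection{Main results}

Let $M\in L^\infty_{\rm loc}(\RR^2)$ be real. Then \eqref{HM} is essentially self-adjoint on $C_0^\infty$, and $H_M$ denotes its closure. For $E>0$ the \emph{local density of states} is
\[
e_E(x)=\sum\nolimits_j|\psi_j(x)|^2,
\]
where $(\psi_j)$ is any orthonormal basis of $\ran\one_{[-E,E]}(H_M)$. Fix $q\in(1,\infty)$ and put
\begin{gather*}
\langle M\rangle_{x,s}=\Big(\frac1{\pi s^2}\int_{B(x,s)}|M|^q\Big)^{1/q},\\
\ell(x)=\sup\big\{r>0:\ \langle M\rangle_{x,s}\le 1/r\text{ for all }0<s\le r\big\}.
\end{gather*}
Thus $1/\ell(x)$ measures the size of $M$ near $x$, and $1/\ell\le\|M\|_\infty$.

\begin{thm}[Wegner estimate]\label{thm-wegner}
There is a constant $C_q$, depending only on $q$, such that for every real $M\in L^\infty_{\rm loc}(\RR^2)$ and every $E>0$
\[
e_E(x)\le C_q\,E\Big(E+\frac1{\ell(x)}\Big)\quad\text{for a.e. }x\in\RR^2.
\]
\end{thm}

Both terms are needed. For $M=0$ one has $e_E=E^2/(2\pi)$. For $M=m\operatorname{sgn}x_1$ with $m>0$, the edge states $\sqrt m\,e^{-m|x_1|+\rmi kx_2}\zeta$, where $\sigma_2\zeta=\zeta$ and $|\zeta|=1$, have energy $k$ and give $e_E(x)\ge \pi^{-1}mE\,e^{-2m|x_1|}$.

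Theorem~\ref{thm-wegner} shows that $\ker H_M=\{0\}$ for every locally bounded mass, whatever its behavior at infinity. It also shows that a normalized eigenfunction with eigenvalue $\lambda$ satisfies $|\psi|^2\le C|\lambda|(|\lambda|+\|M\|_\infty)$, so that states of low energy are necessarily spread out. For random masses we obtain the following statement, which needs no independence, no mixing and no regularity of the distribution.

\begin{cor}[Random mass]\label{cor-ids}
Let $M$ be a measurable stationary real random field with locally bounded realizations, and let $n(E)=\EE\int_{[0,1]^2}e_E$ be the mean number of states in $[-E,E]$ per unit area. Then for all $q>1$ and $E>0$
\[
n(E)\le C_q\,E\Big(E+\big(\EE|M(0)|^q\big)^{1/q}\Big).
\]
\end{cor}

Hence $n(E)/E$ stays bounded as $E\to0$ as soon as $M$ has a finite moment of some order $q>1$. None of the divergences described above can occur for \eqref{HM}.

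The source of these estimates is a bound for the resolvent.

\begin{thm}[Green function]\label{thm-green}
Let $M$ be real and bounded and let $E>0$. Then $(H_M+\rmi E)^{-1}$ has an integral kernel $G$, and for a.e. $y,z\in\RR^2$
\[
|G(y,z)|^2\le C_q\Big(\frac1{|y-z|}+E+\frac1{\ell(y)}\Big)\Big(\frac1{|y-z|}+E+\frac1{\ell(z)}\Big).
\]
\end{thm}

We give two applications to eigenvalues in a gap. For a self-adjoint operator $A$, let $\cN(A,E)$ be the rank of $\one_{[-E,E]}(A)$.

Let $\Sigma$ be a $C^\infty$-smooth loop of length $L$, with interior $\Omega_+$, exterior $\Omega_-$ and outer unit normal $\nu$. For $m>0$ and $\eta,\tau\in\RR$, let $A_{\eta,\tau}$ be the operator of \cite{BHOP}. It acts as $-\rmi\sigma\cdot\nabla+m\sigma_3$ in $\Omega_\pm$, and the traces $\psi_\pm$ of functions in its domain satisfy
\begin{equation}\label{transm}
-\rmi(\sigma\cdot\nu)(\psi_+-\psi_-)=\tfrac12(\eta+\tau\sigma_3)(\psi_++\psi_-)\quad\text{on }\Sigma.
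\end{equation}

\begin{thm}[$\delta$-interactions]\label{thm-shell}
Let $|\eta|<|\tau|$, $\lambda_0=-\eta m/\tau$ and $\gamma=m-|\lambda_0|$. There is an absolute constant $C$ such that
\[
\cN(A_{\eta,\tau}-\lambda_0,E)\le C\,E\Big(\sqrt{\frac m\gamma}\,L+\frac1\gamma\Big),\qquad 0<E\le\frac\gamma2.
\]
In particular, the $k$-th positive eigenvalue of $A_{0,\tau}$, if it exists, is at least $\min\{m/2,\ ck/(L+1/m)\}$ with an absolute constant $c>0$.
\end{thm}

The last bound depends neither on the shape of $\Sigma$ nor on $\tau$. Its order $k/L$ is optimal: for $\tau=-2$ and $m\to\infty$ the positive eigenvalues of the interior part converge to $(2k-1)\pi/L$, see \cite{MOP}.

\begin{thm}[Keller-type bound]\label{thm-keller}
Let $p>1$ and $m>0$. For every real $V\in L^p\cap L^\infty(\RR^2)$
\[
\cN(H_{m-V},E)\le C_p\,E\,m^{1-p}\int_{\RR^2}|V|^p,\qquad 0<E\le\frac m2.
\]
In particular, the distance from $0$ to the spectrum is at least
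\[
\min\big\{m/2,\ c_p\,m^{p-1}\|V\|_p^{-p}\big\}.
\]
\end{thm}

For $p>2$ the boundedness of $V$ can be removed by truncation, and we obtain a quantitative form of the absence of zero modes in \cite{GV}. The bound is optimal up to a logarithm, see Remark~\ref{rem-opt}. For $p<2$ it has no electrostatic counterpart, since an electrostatic well of radius $\varepsilon$ and depth of order $1/\varepsilon$ can have the eigenvalue $0$.

All our estimates are centered at the energy of symmetry. We make no claim about other energies, and we do not try to optimize the constants.

Let us indicate the origin of the tools. The similarity principle is due to Bers and Vekua \cite{V}. It was applied to unique continuation in \cite{KSW} and to massive Ising fermions in \cite{P}. Squares of fermionic observables are central in Smirnov's work \cite{S}, and the Dirac current is the main tool in the recent Faber--Krahn inequality of Ammari and Qiu \cite{AQ}. The absence of vortices is the physical explanation given in \cite{RL}. The new step here is the flux estimate of Lemma~\ref{lem-flux}, which does not involve the size of $M$ at all.

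\subsection{Structure of the paper}

Section~\ref{sec-prelim} collects facts on the Cauchy transform and on resolvent convergence. In Section~\ref{sec-disk} we construct and estimate the Green function of a disk with an absorbing boundary condition. Theorems~\ref{thm-wegner} and~\ref{thm-green} and Corollary~\ref{cor-ids} are proved in Section~\ref{sec-plane}, and Theorems~\ref{thm-shell} and~\ref{thm-keller} in Section~\ref{sec-gap}.

\subsection{Notations}

We identify $\RR^2$ with $\CC$ and write $\partial=\frac12(\partial_1-\rmi\partial_2)$ and $\db=\frac12(\partial_1+\rmi\partial_2)$. With the usual Pauli matrices,
\[
H_M\begin{pmatrix}u\\ v\end{pmatrix}=\begin{pmatrix}Mu-2\rmi\partial v\\ -2\rmi\db u-Mv\end{pmatrix}.
\]
The open disk with center $x$ and radius $r$ is $B(x,r)$. Integrals without a specified measure are taken with respect to area, and $\dd s$ is arc length. The Hardy--Littlewood maximal operator is $\cM$. Constants $C$ may change from line to line and depend only on $q$, or on $p$ in Section~\ref{ssec-keller}.

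\section{Preliminaries}\label{sec-prelim}

We first state the similarity principle and estimate Cauchy transforms on circles. Then we record that bounds for the local density of states pass to resolvent limits.

\subsection{The Cauchy transform}

Set
\[
\cC b(z)=\frac1\pi\int_\CC\frac{b(\zeta)}{z-\zeta}\dd\zeta,
\]
where $\dd\zeta$ is area measure. We use the following standard facts, see \cite{V} and \cite[Chapter 4]{AIM}. One has $\db\,\cC b=b$ and $\|\nabla\cC b\|_q\le C\|b\|_q$. If $b\in L^{3/2}\cap L^\infty$, then $\cC b$ is bounded and H\"older continuous, with norms controlled by those of $b$.

If $F\in W^{1,3/2}_{\rm loc}(\CC)$ and $|\db F|\le\beta|F|$ with $\beta\in L^{3/2}\cap L^\infty$, then
\begin{equation}\label{similarity}
F=e^{\cC b}\,Q,\qquad b=\db F/F,\quad Q\text{ entire},
\end{equation}
where $b=0$ on the zero set of $F$. This is the \emph{similarity principle}; it follows from the product rule and Weyl's lemma.

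For $q\le2$ the $L^q$-norm of $b$ does not control $\sup|\cC b|$. It does so on many circles.

\begin{lem}\label{lem-circles}
Let $b$ be bounded with compact support, $x\in\CC$ and $\rho>0$. The set of $t\in(\rho/2,\rho)$ for which
\[
\max_{|z-x|=t}|\cC b(z)|\le C\rho\,\langle b\rangle_{x,2\rho}+\int_{|\zeta-x|>2\rho}\frac{|b(\zeta)|}{|\zeta-x|}\dd\zeta
\]
has measure at least $\rho/4$.
\end{lem}

\begin{proof}
The last term bounds the contribution of $\CC\setminus B(x,2\rho)$ on $B(x,\rho)$. Let $\varphi=\cC(\one_{B(x,2\rho)}b)$. For a.e. $t$, the maximum of $|\varphi|$ on $\partial B(x,t)$ is at most the integral of $|\varphi|/t+|\nabla\varphi|$ over this circle. By Young's and H\"older's inequalities and the $L^q$-bound for $\nabla\varphi$,
\[
\int_{B(x,\rho)}\big(\rho^{-1}|\varphi|+|\nabla\varphi|\big)\le C\rho^2\langle b\rangle_{x,2\rho}.
\]
Chebyshev's inequality in $t$ gives the claim.
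\end{proof}

We will also use the elementary implication
\begin{equation}\label{dini}
\langle b\rangle_{x,s}\le\frac1r\ \text{ for all }s\le r\quad\Longrightarrow\quad\int_{B(x,r)}\frac{|b(\zeta)|}{|\zeta-x|}\dd\zeta\le2\pi.
\end{equation}

\subsection{Resolvent limits}

Let $M$ be locally bounded. If $\psi\in L^2$ solves $(H_M\pm\rmi)\psi=0$ in the sense of distributions, then $\psi\in H^1_{\rm loc}$, and for real $\chi\in C_0^\infty$
\[
\|\chi\psi\|\le\|(H_M\pm\rmi)(\chi\psi)\|\le\|\nabla\chi\|_\infty\|\psi\|.
\]
Hence $\psi=0$, which proves the essential self-adjointness claimed above. It follows that the operators with masses $M\one_{B(0,n)}$ converge to $H_M$ in the strong resolvent sense.

The local density of states $e_E^A$ is defined in the same way for any self-adjoint operator $A$ in $L^2(\RR^2;\CC^2)$.

\begin{lem}\label{lem-limit}
If $A_n\to A$ in the strong resolvent sense, then for every measurable set $S$
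\[
\int_Se^A_E\le\liminf_{n\to\infty}\int_Se^{A_n}_{2E}.
\]
\end{lem}

\begin{proof}
Choose a continuous $h$ with $\one_{[-E,E]}\le h\le\one_{[-2E,2E]}$. Then $\one_Sh(A_n)\to\one_Sh(A)$ strongly, and the Hilbert--Schmidt norm is lower semicontinuous under strong convergence.
\end{proof}

\section{The Green function of an absorbing disk}\label{sec-disk}

Throughout this section $\DD$ is a disk centered at $0$ with outer unit normal $\nu\in\CC$, the function $M$ is real and smooth on $\RR^2$, and $E>0$. We put
\[
a=\tfrac12(\rmi M-E).
\]
For a \emph{Majorana spinor} $\psi=(f,\bar f)$, the equation $(H_M-\rmi E)\psi=0$ is equivalent to $\db f=a\bar f$. We construct a solution with a pole, study its current, and deduce pointwise bounds. All statements are invariant under dilations, so in the proofs we take $\DD=B(0,1)$.

\subsection{Construction and absence of zeros}

\begin{prop}\label{prop-exist}
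Let $y\in\DD\setminus\{0\}$ and $|c|=1$. There is a unique continuous function $f=f_{y,c}$ on $\overline\DD\setminus\{y\}$ such that
\begin{equation}\label{bvp}
\db f=a\bar f\ \text{ in }\DD\setminus\{y\},\qquad \bar f=\nu f\ \text{ on }\partial\DD,\qquad\lim_{z\to y}(z-y)f(z)=c.
\end{equation}
It is smooth and has no zeros in $\DD\setminus\{y\}$, and it has exactly one zero $z_0$ on $\partial\DD$.
\end{prop}

\begin{proof}
Write $z^*=1/\bar z$ and $F^\sharp(z)=z^{-1}\overline{F(z^*)}$. The boundary condition says that $f=f^\sharp$ on $\partial\DD$. If $F=F^\sharp$ and $\db F=bF$ in $\DD$, then the same equation holds outside $\overline\DD$ with
\begin{equation}\label{reflect}
b(z)=-\bar z^{-2}\,\overline{b(z^*)}.
\end{equation}
If $b$ is bounded in $\DD$, this extension lies in $L^{3/2}\cap L^\infty$. Thus \eqref{similarity} applies to any $F=F^\sharp\in W^{1,3/2}_{\rm loc}(\CC)$ with $\db F=a\bar F$ in $\DD$. Such an $F$ is continuous at $0$, hence $O(1/|z|)$ at infinity, hence zero by Liouville's theorem. This proves uniqueness, because the reflected difference of two solutions of \eqref{bvp} has removable singularities at $y$, at $y^*$ and on $\partial\DD$.

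For $g\in L^{3/2}(\DD)$, extended by zero, let $Tg=\cC g+(\cC g)^\sharp$, that is,
\[
Tg(z)=\frac1\pi\int_\DD\Big(\frac{g(\zeta)}{z-\zeta}+\frac{\overline{g(\zeta)}}{1-z\bar\zeta}\Big)\dd\zeta.
\]
Then $Tg=(Tg)^\sharp\in W^{1,3/2}_{\rm loc}(\CC)$ and $\db Tg=g$ in $\DD$. The real-linear operator $f\mapsto T(a\bar f)$ is compact in $L^{3/2}(\DD)$, and by the previous paragraph it has no non-zero fixed point. By the Fredholm alternative the equation
\[
f=\frac c{z-y}+\frac{\bar c}{1-z\bar y}+T(a\bar f)
\]
has a solution, which depends continuously on $y$ in $L^{3/2}(\DD)$. The right-hand side extends $f$ to a function $F=F^\sharp$ on $\CC$.

We apply \eqref{similarity} to $(z-y)(z-y^*)F$. Since $F=O(1/|z|)$, the entire factor is a polynomial of degree at most one. The function $(z-y)F$ is continuous at $y$, and its value there is $c$, because $T(a\bar f)\in L^6_{\rm loc}$. So $F$ has exactly one zero $z_0$ in $\CC\cup\{\infty\}$, if $\infty$ is counted as a zero when $F=o(1/|z|)$. The zero set is invariant under $z\mapsto z^*$, and therefore $|z_0|=1$. We have obtained
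\begin{equation}\label{represent}
F(z)=\frac c{z-y}\,\frac{(z-z_0)(y-y^*)}{(y-z_0)(z-y^*)}\,e^{\cC b(z)-\cC b(y)},
\end{equation}
where $b=a\bar f/f$ in $\DD$ and $b$ is extended by \eqref{reflect}. This gives \eqref{bvp}, and smoothness follows from elliptic regularity.
\end{proof}

Since $\db f=a\bar f+\pi c\,\delta_y$, for $w\in C_0^\infty(\DD)$ we have
\[
\pi\re\big(cw(y)\big)=-\re\int_\DD f\,\omega,\qquad\omega=\db w+\bar a\bar w.
\]
On the other hand, $(H_M+\rmi E)(w,\bar w)=-2\rmi(\bar\omega,\omega)$. Hence, with $\xi=(H_M+\rmi E)\psi$,
\[
c\,\psi_1(y)+\bar c\,\psi_2(y)=\frac1{2\pi\rmi}\int_\DD\big(\bar f\xi_1+f\xi_2\big).
\]
This holds first for $\psi=(w,\bar w)$, and then for all $\psi\in C_0^\infty(\DD;\CC^2)$ by complex linearity. Taking $c=1$ and $c=\rmi$, we obtain a matrix kernel $\cG$ with
\begin{equation}\label{reproduce}
\psi(y)=\int_\DD\cG(y,z)\big((H_M+\rmi E)\psi\big)(z)\dd z,\qquad\psi\in C_0^\infty(\DD;\CC^2).
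\end{equation}
The entries of $\cG(y,z)$ are fixed linear combinations of $f_{y,1}(z)$, $f_{y,\rmi}(z)$ and their conjugates.

\subsection{The flux estimate}

Fix $f=f_{y,c}$. We regard $X=\bar f^{\,2}$ as a vector field; it is half the current of the spinor $(f,\bar f)$. By \eqref{bvp},
\begin{equation}\label{current}
\operatorname{div}X=2\re\partial X=-2E|X|\ \text{ in }\DD\setminus\{y\},\qquad X=|X|\,\nu\ \text{ on }\partial\DD.
\end{equation}
Let $Y=X/|X|$, and for $0<t<\dist(y,\partial\DD)$ put
\[
\Phi(t)=\int_{\partial B(y,t)}|f|^2\dd s,\qquad \DD_t=\DD\setminus\overline{B(y,t)}.
\]

\begin{lem}\label{lem-flux}
Let $\Gamma\subset\DD_t$ be a compact simple arc of an integral curve of the orthogonal field $\rmi Y$. Then
\[
\int_\Gamma|f|^2\dd s\le\Phi(t).
\]
\end{lem}

\begin{proof}
We first show that an orbit of $Y$ cannot meet $\Gamma$ at two different times. Otherwise, by transversality, there is an orbit segment which meets $\Gamma$ only at its ends. Together with the subarc of $\Gamma$ between these ends, which may be a point, it forms a piecewise smooth Jordan curve. Orient it along the flow. Then $Y$ equals the unit tangent on the orbit segment and is orthogonal to it on the subarc. At a corner the tangent turns through a right angle from or to $Y$. So the tangent is never opposite to $Y$, and by the theorem of turning tangents $Y$ has winding number $\pm1$ along the curve. But $Y=(\bar f/|f|)^2$ has even winding number, a contradiction.

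Parametrize $\Gamma$ by arc length $s$. Let $\Psi(s,u)$, $0\le u<T(s)$, be the maximal orbit of $-Y$ in $\DD_t$ starting at $\Gamma(s)$. By the first step, $\Psi$ is injective. The absolute value $J$ of its Jacobian satisfies $J(s,0)=1$ and $\partial_uJ=-(\operatorname{div}Y)J$. By \eqref{current},
\[
\partial_u\big(|X\circ\Psi|\,J\big)=2E\,|X\circ\Psi|\,J\ge0.
\]
Therefore, for every Borel function $w\ge0$,
\begin{equation}\label{tube}
\int_\Gamma|X|\int_0^{T(s)}w\big(\Psi(s,u)\big)\dd u\dd s\le\int_{\DD_t}w\,|X|.
\end{equation}

The choice $w=1$ shows that $T(s)<\infty$ for a.e. $s$. The corresponding orbits have unit speed, so they converge to points of $\partial\DD_t$. They cannot end on $\partial\DD\setminus\{z_0\}$, where $-Y$ is continuous and points strictly inwards. Thus they end on $\partial B(y,t)$ or at $z_0$. For small $h>0$, each of them spends time at least $h$ in
\[
S_h=\DD_t\cap\big(B(y,t+h)\cup B(z_0,h)\big).
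\]
Take $w=h^{-1}\one_{S_h}$ in \eqref{tube} and let $h\to0$. Since $X$ is bounded near $z_0$, the right-hand side tends to $\Phi(t)$.
\end{proof}

\subsection{Pointwise bounds}

Let $b=a\bar f/f$, so that $|b|=|a|$, and write $\varphi_B=\cC(\one_Bb)$ for a disk $B\subset\DD$. The next lemma turns the flux estimate into an estimate at a point.

\begin{lem}\label{lem-interior}
Let $B=B(x,r)$ satisfy $\overline B\subset\DD_t$ and $\langle a\rangle_{x,r}\le4/r$. Then
\[
\log|f(x)|-\re\varphi_B(x)\le\frac12\log\frac{\Phi(t)}r+C.
\]
\end{lem}

\begin{proof}
The function $U=\log|f|-\re\varphi_B-\frac12\log(\Phi(t)/r)$ is harmonic in $B$ and continuous on $\overline B$. Let $\Lambda$ be the maximum of $(1-|z-x|/r)\,U(z)$ on $\overline B$. Since $U(x)\le\Lambda$, it suffices to bound $\Lambda$, and we may assume $\Lambda>0$. Let the maximum be attained at $z_1$, and set
\[
\delta=1-|z_1-x|/r,\qquad\rho=r\delta/10.
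\]
On $B(z_1,5\rho)$ we have $U\le2U(z_1)$. Harnack's inequality for $2U(z_1)-U$ gives
\[
U\ge\frac12U(z_1)=\frac\Lambda{2\delta}\quad\text{on }B(z_1,\rho).
\]

Apply Lemma~\ref{lem-circles} to $\one_Bb$ with center $z_1$. The two terms on its right-hand side are at most $C(r/\rho)^{2/q-1}$ and $Cr/\rho$. Hence $|\varphi_B|\le C_1/\delta$ on a family of circles about $z_1$, whose radii fill a subset of $(0,\rho)$ of measure at least $\rho/4$. Here $C_1$ depends only on $q$.

The field $\rmi Y$ has no zeros in $B$, and hence no closed orbits there. By the Poincar\'e--Bendixson theorem its orbit through $z_1$ reaches $\partial B(z_1,\rho)$. This gives a simple arc $\Gamma$ which crosses all the above circles, so that its part on these circles has length at least $\rho/4$. Lemma~\ref{lem-flux} yields
\[
\Phi(t)\ge\frac\rho4\,\frac{\Phi(t)}r\,\exp\frac{\Lambda-2C_1}\delta.
\]
Consequently $\Lambda-2C_1\le\delta\exp((\Lambda-2C_1)/\delta)\le40$.
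\end{proof}

It remains to control $\Phi$. For $z\in\DD$ set
\[
D(z)=\min\big\{\ell(z),\ 1/E,\ \tfrac12\dist(z,\partial\DD)\big\}.
\]
Then $\langle a\rangle_{z,s}\le1/r$ whenever $s\le r\le D(z)$.

\begin{lem}\label{lem-pole}
For every $0<\rho\le D(y)/2$ there is $t\in(\rho/2,\rho)$ with $\Phi(t)\le C/\rho$.
\end{lem}

\begin{proof}
Let $r=D(y)$ and $B=B(y,r)$. The function $(z-y)f$ has no zeros in $B$, so
\[
W(z)=\log|(z-y)f(z)|-\re\varphi_B(z)
\]
is harmonic in $B$. By \eqref{dini}, $|W(y)|\le C$. Let $\mu(s)$ be the maximum of $W-W(y)$ on $\overline{B(y,s)}$. By Lemma~\ref{lem-circles} and \eqref{dini}, for each $\rho\le r/2$ there is $t\in(\rho/2,\rho)$ with $|\varphi_B|\le C$ on $\partial B(y,t)$. For this $t$,
\begin{equation}\label{Phi-mu}
\Phi(t)\le Ce^{2\mu(\rho)}/\rho.
\end{equation}
So it is enough to prove $\mu(r/2)\le C$.

Fix $t$ as in \eqref{Phi-mu} for $\rho=r/8$. If $|x-y|=r/2$, then $B'=B(x,r/4)$ satisfies the assumptions of Lemma~\ref{lem-interior}, and
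\[
|\varphi_B(x)-\varphi_{B'}(x)|\le\frac4{\pi r}\int_B|a|\le4.
\]
That lemma and \eqref{Phi-mu} give $W(x)\le\mu(r/8)+C$. Hence
\[
\mu(r/2)\le\mu(r/8)+C.
\]
On the other hand, Harnack's inequality for $\mu(r/2)+W(y)-W$ in $B(y,r/2)$ gives $\mu(r/8)\le\frac25\mu(r/2)$. Together these inequalities imply $\mu(r/2)\le C$.
\end{proof}

\begin{prop}\label{prop-disk}
For $y\in\DD\setminus\{0\}$, $z\in\DD\setminus\{y\}$ and $0<\rho\le D(y)/2$,
\begin{gather}
|\cG(y,z)|^2\le C\Big(\frac1{|y-z|}+\frac1{D(y)}\Big)\Big(\frac1{|y-z|}+\frac1{D(z)}\Big),\label{disk-point}\\
E\int_{\DD\setminus B(y,\rho)}|\cG(y,\zeta)|^2\dd\zeta\le\frac C\rho.\label{disk-tail}
\end{gather}
\end{prop}

\begin{proof}
It suffices to prove both bounds for $f=f_{y,c}$. Let $t$ be given by Lemma~\ref{lem-pole}. The divergence theorem and \eqref{current} give $2E\int_{\DD_t}|f|^2\le\Phi(t)$, which implies \eqref{disk-tail}.

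For \eqref{disk-point} choose $\rho=\frac12\min\{D(y),|y-z|\}$ and $r=\min\{D(z),\frac12|y-z|\}$. Lemma~\ref{lem-interior} applies to $B=B(z,r)$, and $|\varphi_B(z)|\le C$ by \eqref{dini}. Thus $|f(z)|^2\le C\Phi(t)/r\le C/(\rho r)$.
\end{proof}

\section{Dirac operators with an arbitrary mass}\label{sec-plane}

We now pass from disks to the plane, and from the resolvent to spectral projections. In this section $d=\min\{\ell,1/E\}$.

\subsection{The resolvent kernel}

\begin{proof}[Proof of Theorem~\ref{thm-green}]
Let $M_n$ be the convolution of $M$ with a radially decreasing mollifier supported in $B(0,1/n)$. By Jensen's inequality, $\langle M_n\rangle_{x,s}^q$ is at most the mean of $|M|^q$ against a radially decreasing probability density supported in $B(x,s+1/n)$. Such a mean is an average of means over concentric disks. Hence the length scale of $M_n$ satisfies $\ell_n\ge\ell-1/n$.

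Let $\cG_n$ and $D_n$ be the objects of Section~\ref{sec-disk} for the mass $M_n$ and the disk $B(0,n)$. Since $\ell\ge1/\|M\|_\infty$, on any compact set we have $D_n\ge d/2$ for large $n$. By \eqref{disk-point}, a subsequence of $\cG_n$ converges weakly in $L^{3/2}_{\rm loc}(\RR^4)$ to a kernel $G$. The bounds \eqref{disk-point} and \eqref{disk-tail} are convex constraints, so they pass to the limit. Thus $G$ satisfies the asserted pointwise estimate, and for each $0<\theta\le1/4$
\begin{equation}\label{plane-tail}
E\int_{|z-y|>\theta d(y)}|G(y,z)|^2\dd z\le\frac C{\theta d(y)}\quad\text{for a.e. }y.
\end{equation}

For $\psi\in C_0^\infty$ we have $H_{M_n}\psi\to H_M\psi$ in $L^3$, so \eqref{reproduce} gives $\psi=G(H_M+\rmi E)\psi$. By the pointwise estimate and \eqref{plane-tail}, $G$ maps $L^2$ continuously into $L^2_{\rm loc}$. As $(H_M+\rmi E)C_0^\infty$ is dense in $L^2$, it is the kernel of $(H_M+\rmi E)^{-1}$.
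\end{proof}

\subsection{The density of states}

We need an averaging property of the weight $1/d$.

\begin{lem}\label{lem-weight}
If $0<s\le d(y)/2$, then $\displaystyle\int_{B(y,s)}\frac1d\le\frac{Cs^2}{d(y)}$.
\end{lem}

\begin{proof}
Put $h=\cM(\one_{B(y,2s)}|M|^q)$. Let $z\in B(y,s)$ and $u\le d(y)/2$. If $u\ge s$, then $B(z,u)\subset B(y,2u)$ and $\langle M\rangle_{z,u}\le4/d(y)$. If $u<s$, then $\langle M\rangle_{z,u}\le h(z)^{1/q}$. Hence
\[
\frac1{d(z)}\le\frac4{d(y)}+h(z)^{1/q}.
\]
Since $q>1$, the weak type $(1,1)$ inequality for $\cM$ gives
\[
\int_{B(y,s)}h^{1/q}\le Cs^2\langle M\rangle_{y,2s}\le\frac{Cs^2}{d(y)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-wegner}]
Replacing $M$ by $M\one_{B(0,n)}$ does not decrease $\ell$. By Lemma~\ref{lem-limit} we may therefore assume that $M$ is bounded.

Let $P=\one_{[-E,E]}(H_M)$. If $\psi\in\ran P$, then $\psi$ and $H_M\psi$ belong to $H^1\subset L^4$, so $\psi\in W^{1,4}\subset L^\infty$. Hence the evaluation maps on $\ran P$ are uniformly bounded, and $e_E(y)^{1/2}$ is the Hilbert--Schmidt norm of evaluation at $y$. In particular
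\[
\Lambda=\big\|(d\,e_E)^{1/2}\big\|_\infty
\]
is finite. We must show that $\Lambda\le C\sqrt E$.

Let $(\psi_j)$ be an orthonormal basis of $\ran P$ and $\xi_j=(H_M+\rmi E)\psi_j$. The operator $H_M+\rmi E$ maps $\ran P$ into itself with norm at most $\sqrt2E$, and so $\sum_j|\xi_j|^2\le2E^2e_E$. Write $\psi_j=G\xi_j$ and split the integral at $|z-y|=s$, where $s=\theta d(y)$ and $\theta\le1/4$. We use Bessel's inequality and \eqref{plane-tail} for the outer part and Minkowski's inequality for the inner part. This gives, for a.e. $y$,
\[
e_E(y)^{1/2}\le C\Big(\frac E{\theta d(y)}\Big)^{1/2}+CE\Lambda\int_{B(y,s)}\frac{|G(y,z)|}{d(z)^{1/2}}\dd z.
\]
By Theorem~\ref{thm-green}, and by Lemma~\ref{lem-weight} on dyadic disks, the last integral is at most
\[
C\int_{B(y,s)}\Big(\frac1{|y-z|\,d(z)^{1/2}}+\frac1{|y-z|^{1/2}\,d(z)}\Big)\dd z
\le C\Big(\frac s{d(y)^{1/2}}+\frac{s^{3/2}}{d(y)}\Big).
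\]
This is bounded by $C\theta\,d(y)^{1/2}$. Since $Ed\le1$, we obtain
\[
\Lambda\le C\sqrt{E/\theta}+C\theta\Lambda.
\]
Choosing $\theta$ so that $C\theta\le1/2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-ids}]
By definition, $1/\ell\le(\cM|M|^q)^{1/q}$. Wiener's maximal inequality for stationary fields gives
\[
\mathbb P\big(1/\ell(x)>t\big)\le Ct^{-q}\,\EE|M(0)|^q.
\]
As $q>1$, integration in $t$ yields $\EE(1/\ell(x))\le C(\EE|M(0)|^q)^{1/q}$. Now take expectations in Theorem~\ref{thm-wegner}.
\end{proof}

\section{Eigenvalues in the gap}\label{sec-gap}

In both applications we show that each eigenfunction has a fixed fraction of its norm in a region where Theorem~\ref{thm-wegner} is effective. We then integrate $e_E$ over that region.

\subsection{Interactions supported on closed curves}

We use three facts from \cite[Theorem 1.1 and Section 4.2]{BHOP}.
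\begin{itemize}
\item[(a)] If $\eta^2-\tau^2\ne4$, then $A_{\eta,\tau}$ is self-adjoint on the functions in $H^1(\RR^2\setminus\Sigma;\CC^2)$ satisfying \eqref{transm}, and its spectrum in $(-m,m)$ is discrete.
\item[(b)] For $\tau\ne0$, multiplication by $\one_{\Omega_+}-\one_{\Omega_-}$ intertwines $A_{0,\tau}$ and $A_{0,4/\tau}$.
\item[(c)] The resolvent $(A_{0,\tau}-\rmi)^{-1}$ is norm continuous in $\tau\neq0$. This is read off from the Krein formula proved there, in which the inverted operator is bounded and affine in $\tau$.
\end{itemize}
In this subsection we fix $q=2$, so all constants are absolute.

\begin{lem}\label{lem-shell}
For $\tau\ne0$ and $0<E\le m$, the local density of states of $A_{0,\tau}$ satisfies
\[
e_E(x)\le CE\Big(m+\frac1{\dist(x,\Sigma)}\Big)\quad\text{a.e.}
\]
\end{lem}

\begin{proof}
By (b), (c) and Lemma~\ref{lem-limit} it suffices to treat $\tau=2\tanh(t/2)$ with $t\in\RR$. We use the known approximation by thin layers \cite{CLMT}, whose proof is short in this case.

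Let $\varrho$ be the signed distance to $\Sigma$, negative in $\Omega_+$, and let $J=-\rmi\sigma_3\,\sigma\cdot\nabla\varrho$ near $\Sigma$. Then $J^2=1$, and \eqref{transm} reads $\psi_+=e^{tJ}\psi_-$. Let $\Theta_\varepsilon$ increase smoothly from $0$ on $(-\infty,-\varepsilon]$ to $1$ on $[\varepsilon,\infty)$. For $\psi\in\dom A_{0,\tau}$ and small $\varepsilon$ put
\[
M_\varepsilon=m+t\,\Theta_\varepsilon'(\varrho),\qquad
\psi_\varepsilon=\exp\Big(t\big(\one_{\Omega_-}-\Theta_\varepsilon(\varrho)\big)J\Big)\psi.
\]
The two traces of $\psi_\varepsilon$ agree, so $\psi_\varepsilon\in H^1(\RR^2)$. The terms of $H_{M_\varepsilon}\psi_\varepsilon$ containing $\Theta_\varepsilon'$ cancel, because $\rmi(\sigma\cdot\nabla\varrho)J=-\sigma_3$. By dominated convergence, $\psi_\varepsilon\to\psi$ and $H_{M_\varepsilon}\psi_\varepsilon\to A_{0,\tau}\psi$ in $L^2$. Hence $H_{M_\varepsilon}\to A_{0,\tau}$ in the strong resolvent sense.

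The length scale of $M_\varepsilon$ is at least $\min\{1/m,\dist(x,\Sigma)-\varepsilon\}$. The claim follows, for all $0<E\le 2m$, from Theorem~\ref{thm-wegner} and Lemma~\ref{lem-limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-shell}]
Assume first that $\eta=0$. Let $\psi=(u,v)$ be a normalized eigenfunction with eigenvalue $|\lambda|\le m/2$.

\emph{Step 1: the region far from $\Sigma$.} Let $\chi=\min\{1,m\dist(\cdot,\Sigma)/8\}$. Then $\chi\psi\in H^1(\RR^2)$ and
\[
\frac m2\|\chi\psi\|\le\|(H_m-\lambda)(\chi\psi)\|\le\frac m8.
\]
So the integral of $|\psi|^2$ over $\{\dist(\cdot,\Sigma)\ge8/m\}$ is at most $1/16$.

\emph{Step 2: the region close to $\Sigma$.} Put $\psi_\Sigma=\frac12(\psi_++\psi_-)$. Integration by parts and \eqref{transm} give
\[
\lambda(\psi,\sigma_3\psi)=m+\tau\int_\Sigma|\psi_\Sigma|^2\dd s,
\]
whence $|\tau|\int_\Sigma|\psi_\Sigma|^2\dd s\le2m$. Also by \eqref{transm}, the jumps of $u^2$ and $v^2$ across $\Sigma$ are bounded by $|\tau||\psi_\Sigma|^2$. Away from $\Sigma$, the eigenvalue equation bounds $|\db(u^2)|$ and $|\db(\bar v^2)|$ by $m|\psi|^2$. Thus $\db(u^2)$ and $\db(\bar v^2)$ are measures on $\RR^2$ of total variation at most $Cm$.

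Let $Q$ run over the squares of a grid of mesh $1/m$ which meet $\{\dist(\cdot,\Sigma)<8/m\}$. There are at most $C(1+mL)$ of them. Let $Q^*$ be the concentric square five times as large, and set $L_Q=1/m+\operatorname{length}(\Sigma\cap Q^*)$. Then
\[
\sum\nolimits_QL_Q\le C(L+1/m).
\]
For $s\le1/m$ the set $\{x\in Q:\dist(x,\Sigma)<s\}$ has area at most $CsL_Q$. To see this, take a maximal $s$-separated set of points of $\Sigma$ within distance $s$ of $Q$. The disks of radius $2s$ about them cover the set. If there are at least two points, then each of the disjoint disks of radius $s/2$ contains a piece of $\Sigma$ of length at least $s/2$.

For a small $\kappa\in(0,1)$ define
\[
s_Q=\frac\kappa{m^2L_Q},\qquad Z_Q=\{x\in Q:\ \dist(x,\Sigma)<s_Q\},
\]
so that $|Z_Q|\le C\kappa/m^2$. Choose cut-off functions $\chi_Q\in C_0^\infty(Q^*)$ which equal $1$ on $Q$ and satisfy $|\nabla\chi_Q|\le Cm$. The function $\chi_Qu^2$ is the Cauchy transform of the measure $\db(\chi_Qu^2)$, and $\int_Z|z-\zeta|^{-1}\dd z\le C|Z|^{1/2}$ for every set $Z$ and every $\zeta$. The same applies to $\bar v^2$. Since the $Q^*$ have bounded overlap,
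\[
\sum_Q\int_{Z_Q}|\psi|^2\le C\,\frac{\sqrt\kappa}m\,m=C\sqrt\kappa.
\]
We fix $\kappa$ so that this is at most $1/4$.

\emph{Step 3: counting.} By Steps 1 and 2, the integral of $|\psi|^2$ over $\bigcup_Q(Q\setminus Z_Q)$ is at least $1/2$. Summing over the eigenfunctions and using Lemma~\ref{lem-shell}, we get for $E\le m/2$
\begin{equation}\label{scalar-count}
\cN(A_{0,\tau},E)\le2\sum_Q\int_{Q\setminus Z_Q}e_E\le CE\sum_Q\frac1{m^2}\Big(m+\frac1{s_Q}\Big)\le CE\Big(L+\frac1m\Big).
\end{equation}

\emph{Step 4: general $|\eta|<|\tau|$.} Let $K=\operatorname{diag}(k,1/k)$ with $k>0$ and $k^4=(\tau-\eta)/(\tau+\eta)$. Then $K\sigma_jK=\sigma_j$ for $j=1,2$, and
\[
K(\eta+\tau\sigma_3)K=\tau'\sigma_3,\qquad\tau'=\operatorname{sgn}\tau\,\sqrt{\tau^2-\eta^2}.
\]
Moreover $m\sigma_3-\lambda_0=(m/\tau)(\eta+\tau\sigma_3)$. Hence $A'=K(A_{\eta,\tau}-\lambda_0)K$ is the operator $A_{0,\tau'}$ with mass $m'=m\tau'/\tau$. One computes
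\[
\|K\|^2=m'/\gamma\le\sqrt{2m/\gamma}.
\]
If $\psi=K\phi$ and $\|(A_{\eta,\tau}-\lambda_0)\psi\|\le E\|\psi\|$, then $\|A'\phi\|\le\|K\|^2E\|\phi\|$. By the min-max principle,
\[
\cN(A_{\eta,\tau}-\lambda_0,E)\le\cN(A',\|K\|^2E).
\]
For $E\le\gamma/2$ we have $\|K\|^2E\le m'/2$, and \eqref{scalar-count} gives the result.
\end{proof}

\subsection{Potentials in $L^p$ with $p>1$}\label{ssec-keller}

By scaling we assume $m=1$, and we take $q=(1+p)/2$. For $p\ge2$ the next lemma is a matter of perturbation theory. For $p<2$ it relies on Section~\ref{sec-disk}.

\begin{lem}\label{lem-gap}
There is $\varepsilon>0$, depending only on $p$, with the following property. If $V$ is real and bounded, and $\|V\|_{L^p(Q)}\le\varepsilon$ for all squares $Q$ of the unit grid, then
\[
\|H_{1-V}\psi\|\ge\tfrac34\|\psi\|,\qquad\psi\in H^1(\RR^2;\CC^2).
\]
\end{lem}

\begin{proof}
Suppose that the inequality fails for potentials $V_n$ with $\sup_Q\|V_n\|_{L^p(Q)}\to0$ and functions $\psi_n\in C_0^\infty$. Take a smooth partition $\sum_k\chi_k^2=1$ with $\sum_k|\nabla\chi_k|^2\le1/400$, whose members are supported in disks of a fixed radius $R\ge1$. Replace $\psi_n$ by a suitable $\chi_k\psi_n$, translate, normalize, and mollify $V_n$. We may then assume that $V_n$ is smooth, that $V_n\to0$ in $L^p_{\rm loc}$, and that
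\begin{equation}\label{quasi}
\psi_n\in C_0^\infty(B),\qquad\|\psi_n\|=1,\qquad\|H_{1-V_n}\psi_n\|\le\tfrac45,
\end{equation}
where $B=B(0,R)$. Let $\cG_n$ and $\cG_\infty$ be the kernels of Section~\ref{sec-disk} for $E=1$, the masses $1-V_n$ and $1$, and a disk $\DD=B(0,R')$ with $R'\ge4R$. We regard them as operators in $L^2(B)$.

\emph{Step 1: $\|\cG_\infty\|\le3/4$ if $R'$ is large.} Let $\xi\in L^2(B)$ and $\psi=(H_1+\rmi)^{-1}\xi$, so that $\|\psi\|\le\|\xi\|/\sqrt2$. Choose $\chi\in C_0^\infty(\DD)$ with $\chi=1$ on $B(0,R'/2)$ and $|\nabla\chi|\le C/R'$. By density, \eqref{reproduce} applies to $\chi\psi$. We estimate the term containing $\nabla\chi$ by \eqref{disk-tail} and obtain
\[
\|\cG_\infty\xi\|_{L^2(B)}\le\big(2^{-1/2}+CR/R'\big)\|\xi\|.
\]
We fix $R'$ so that the bracket is at most $3/4$.

\emph{Step 2: $\cG_n\to\cG_\infty$ in measure along a subsequence.} For this step we rescale $\DD$ to the unit disk. The functions $I_n(y)=\int_\DD|V_n(w)|\,|y-w|^{-1}\dd w$ tend to zero in $L^1(\DD)$, hence a.e. along a subsequence. Fix $y\ne0$ with $I_n(y)\to0$, fix $c$, and consider the functions $F_n$ in \eqref{represent}.

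Write their coefficients as $b_n=b_n'+b_n''$, where $b_n'$ comes from the constant part $a_\infty$ of $a$ and $b_n''$ from $V_n$. By \eqref{reflect} and a change of variables, $|\cC b_n''(z)-\cC b_n''(y)|$ is at most
\[
C\int_\DD|V_n(w)|\Big(\frac1{|z-w|}+\frac1{|y-w|}+\frac{|z-y|}{|1-z\bar w|\,|1-y\bar w|}\Big)\dd w.
\]
As a function of $z$, this tends to zero in $L^1_{\rm loc}(\CC)$. The functions $\cC b_n'$ are uniformly bounded and equicontinuous, and the zeros of the $F_n$ lie on $\partial\DD$. So every subsequence has a further subsequence along which $\cC b_n'\to\varphi$ locally uniformly and $F_n\to F$ a.e. Here $F$ has the form \eqref{represent}, with $\varphi$ in place of $\cC b$. In particular $F=F^\sharp$. Dominated convergence gives $\db\varphi=a_\infty\bar F/F$ in $\DD$, so $F$ solves \eqref{bvp} with $a=a_\infty$. The uniqueness in Proposition~\ref{prop-exist} identifies the limit, which proves the claim.

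\emph{Step 3: $\cG_n\to\cG_\infty$ in norm.} On $B$ the length scale of $1-V_n$ satisfies
\[
1/\ell_n\le1+\big(\cM(\one_\DD|V_n|^q)\big)^{1/q}.
\]
The right-hand side is bounded in $L^p(B)$, because $q<p$. By \eqref{disk-point},
\[
|\cG_n(y,z)|\le C|y-z|^{-1}+h_n(y,z),
\]
with $h_n$ bounded in $L^s(B\times B)$ for some $s>2$. On $\{|y-z|>\delta\}$ the kernels therefore converge in $L^2$, by Step 2 and uniform integrability. By Young's and H\"older's inequalities, their parts on $\{|y-z|\le\delta\}$ have operator norms which tend to zero with $\delta$, uniformly in $n$. This proves norm convergence.

Finally, \eqref{reproduce} and \eqref{quasi} give $1\le\|\cG_n\|\sqrt{41}/5$. In the limit $1\le3\sqrt{41}/20$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-keller}]
The potential $V$ is relatively compact, so the spectrum in $(-1,1)$ is discrete. Let $Z$ be the union of the grid squares with $\|V\|_{L^p(Q)}>\varepsilon$. If $Z$ is empty, Lemma~\ref{lem-gap} gives the result. Otherwise $S=\{\dist(\cdot,Z)<8\}$ has area at most $C\|V\|_p^p$.

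Let $\chi=\min\{1,\dist(\cdot,Z)/8\}$, and let $\psi$ be a normalized eigenfunction with eigenvalue $|\lambda|\le1/2$. Since $\chi$ vanishes on $Z$, Lemma~\ref{lem-gap} for the potential $V\one_{\RR^2\setminus Z}$ gives
\[
\tfrac34\|\chi\psi\|\le\|H_{1-V}(\chi\psi)\|\le\tfrac12\|\chi\psi\|+\tfrac18.
\]
Hence $\int_S|\psi|^2\ge3/4$. By Theorem~\ref{thm-wegner}, H\"older's inequality and the maximal theorem, for $E\le1/2$
\begin{align*}
\cN(H_{1-V},E)\le\frac43\int_Se_E&\le CE\int_S\Big(1+\big(\cM|V|^q\big)^{1/q}\Big)\\
&\le CE\big(|S|+|S|^{1-1/p}\|V\|_p\big)\le CE\,\|V\|_p^p.\qedhere
\end{align*}
\end{proof}

\begin{rem}\label{rem-opt}
Let $V=2$ on $(-w,0)\times(0,L)$ and $V=0$ elsewhere. Consider the spinors
\[
\psi=e^{-|x_1|}\chi(x_1/w)\,g(x_2)\,\zeta,\qquad\sigma_2\zeta=\zeta.
\]
Here $\chi\in C_0^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$, and $g$ lies in the span of the Dirichlet modes of $(0,L)$ with frequency at most $E/2$. For $w\ge1$ they satisfy $\|H_{1-V}\psi\|\le(E/2+Ce^{-w/2})\|\psi\|$. With $w=2\log(2C/E)$ and $L\ge4\pi/E$ we get, for small $E$,
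\[
\cN(H_{1-V},E)\ge c\,\frac E{|\log E|}\,\|V\|_p^p.
\]
So Theorem~\ref{thm-keller} is optimal up to the logarithm. Repeating the rectangle periodically, with a random shift, gives a stationary mass with $|M|=1$ and $n(E)\ge cE/|\log E|$. The power of $E$ in Corollary~\ref{cor-ids} therefore cannot be improved either.
\end{rem}

\end{document}
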